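\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title[Isometries of Bergman spaces with even exponent]
{Linear isometries of Bergman spaces with even exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32A36, 46B04 (primary), 30H20, 32H02, 46E30, 47B33
(secondary)}
\keywords{Bergman space, linear isometry, even exponent,
equimeasurability, weighted composition operator, hyperconvex domain,
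Fock space.}

\begin{abstract}
When $p$ is not an even integer, the Bergman space $A^p(\Omega)$ of a
bounded domain is known to determine $\Omega$ up to null sets and
biholomorphic equivalence. We settle the remaining exponents
$p=4,6,8,\ldots$. For these, every surjective linear isometry between
the Bergman spaces of two bounded domains is induced by a
biholomorphic map between open subsets of full measure. No assumption
on the boundary and no approximation property is needed. We prove the
same for arbitrary planar domains with nonzero Bergman spaces,
including those on which all bounded holomorphic functions are
constant. For unbounded domains in $\C^2$ the statement is false, even
if the Bergman spaces contain all affine functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S_intro}

Royden \cite{Roy} discovered that a compact Riemann surface of genus
at least two can be recovered from the $L^1$~norm on its holomorphic
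quadratic differentials. Lakic \cite{Lak} and Markovic \cite{Mar}
extended this to noncompact surfaces, and Chi and Yau \cite{CY}
proposed using similar norms in birational geometry. For a domain
$\Omega\subseteq\C^n$, the corresponding object is the Bergman space
$A^p(\Omega)$ of $p$-integrable holomorphic functions. Deng, Wang,
Zhang, and Zhou \cite{DWZZ} proved that its isometry class determines
$\Omega$ among bounded hyperconvex domains with exhaustive
$p$-Bergman kernel. Deng, Ning, Wang, and Zhou \cite{DNWZ} then
treated general bounded domains, and found weaker conditions under
which an isometry forces biholomorphic equivalence.

Both of these papers assume that $p$ is not an even integer. For $p=2$
there is nothing to recover, since $A^2(\Omega)$ is a Hilbert space.
The exponents $4,6,8,\ldots$ are excluded for another reason. The
proofs depend on the equimeasurability theorem of Plotkin \cite{Plo}
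and Rudin \cite{Rud}, and that theorem is false for even~$p$: the norm
on a finite dimensional subspace of $L^p$ then depends on only
finitely many moments.

There is an older substitute, valid for all $p\neq2$, for isometries
defined on an algebra of bounded functions. It goes back to Forelli
\cite{For1, For2} and is in \cite{Rud} in general form. Kolaski
\cite{Kol} described the isometries of Bergman spaces over bounded
Runge domains along these lines; see \cite{CLLL} for recent work on
Hardy spaces. However, this substitute only describes an isometry on
the closure of the bounded functions, which can be a proper subspace
of $A^p(\Omega)$ even for bounded~$\Omega$ (Example~\ref{E_cantor}).
So the following questions remain for $p=4,6,8,\ldots$.
\begin{enumerate}
\item\label{Q1}
Is every surjective linear isometry between Bergman spaces of bounded
domains given by a holomorphic change of variables?
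\item\label{Q2}
Under hypotheses like those of \cite{DWZZ, DNWZ}, does $A^p(\Omega)$
determine $\Omega$ up to biholomorphic equivalence?
\item\label{Q3}
What happens for unbounded domains?
\end{enumerate}

The answer to~(\ref{Q1}) is yes, for all bounded domains
(Theorem~\ref{T_main}). The result also covers weighted spaces, on
bounded or unbounded domains, provided the weight has an exponential
moment. The answer to~(\ref{Q2}) is yes as well
(Corollary~\ref{C_bihol}). For example, two bounded pseudoconvex
domains with Lipschitz boundary have isometric $A^{2m}$~spaces, with
$m\geq2$, if and only if there is a biholomorphic map between them
whose Jacobian determinant has a holomorphic $m$-th root. Together
with \cite{DWZZ}, this leaves $p=2$ as the only exceptional exponent
in the theorem of that paper quoted above.

The answer to~(\ref{Q3}) depends on the dimension. In the plane the
conclusion of~(\ref{Q1}) holds whenever the Bergman spaces are nonzero
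(Theorem~\ref{T_plane}). In $\C^2$ it fails (Example~\ref{E_reinh}),
so the failure of equimeasurability for even exponents does occur
among Bergman spaces.

The argument for~(\ref{Q1}) is short. As in the work of Forelli and
Rudin, we first identify the isometry on polynomials. We do not then
try to approximate a general $f$ by polynomials. Instead we compute
the orthogonal projection of the image of $f$, suitably normalized,
onto the functions of the transformed coordinates. This projection
turns out not to decrease the norm, so it fixes the vector. A planar
domain may have no nonconstant multipliers of its Bergman space, and
then this argument cannot start. In that case we use divided
differences to show that the change of variables and the weight are
rational.

The paper is organized as follows. Section~\ref{S_facts} contains the
general facts we need about even exponents, moments, and planar
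domains. Section~\ref{S_ex} has the examples which show that our
hypotheses are needed. Section~\ref{S_ext} proves a theorem about
subspaces of $L^p$. It is applied to bounded and weighted domains in
Section~\ref{S_bdd}, and to planar domains in Section~\ref{S_plane}.
A short index of definitions is at the end.

Throughout, $p=2m$ with $m\in\{2,3,\ldots\}$. Scalars are complex.
Isometries are linear, and are not assumed to be surjective. We
finish this section by fixing terminology.

\begin{notation}\label{N_basic}
A \emph{domain} is a nonempty connected open subset of some $\C^n$. We
write $V$ for Lebesgue measure, and say that a subset of $\Omega$ is
\emph{conull} if its complement in $\Omega$ has measure zero. The
complex Jacobian determinant of $\ph$ is $J\ph$, the image of a
measure $\mu$ under $\ph$ is $\ph_*\mu$, and $\D$ is the open unit
disk.
\end{notation}

\begin{definition}\label{D_weighted}
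A \emph{weighted domain} is a pair $(\Omega,\rho)$ in which $\Omega$
is a domain and $\rho\colon\Omega\to(0,\infty)$ is continuous. Its
\emph{Bergman space} $A^p(\Omega,\rho)$ is the closed subspace of
$L^p(\Omega,\rho\,dV)$ consisting of the holomorphic functions. We
omit $\rho$ if $\rho=1$. We say that $(\Omega,\rho)$ is \emph{light}
if $\int_\Omega e^{\ep|z|}\rho(z)\,dV(z)<\infty$ for some $\ep>0$.
\end{definition}

A bounded domain with $\rho=1$ is light. The Bergman space of a light
weighted domain contains all holomorphic polynomials.

\begin{definition}\label{D_geom}
A surjective isometry
$T\colon A^p(\Omega_1,\rho_1)\to A^p(\Omega_2,\rho_2)$ is
\emph{geometric} if there are conull open sets
$U_j\subseteq\Omega_j$, a biholomorphic map $\ph\colon U_2\to U_1$,
and a nowhere vanishing holomorphic function $w$ on $U_2$, such that
on $U_2$ we have
\begin{equation}\label{Eq_geom}
Tf=w\cdot(f\circ\ph)\quad\text{for all $f$},
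\qquad\text{and}\qquad
|w|^p\rho_2=|J\ph|^2\,(\rho_1\circ\ph).
\end{equation}
\end{definition}

In particular, the two domains then have the same dimension. The
inverse of a geometric isometry is clearly geometric.

Null sets cannot be avoided in general, since removing a point from
$\Omega$ does not change $A^p(\Omega)$. The following notion, which
deals with this, is due to \cite{DNWZ}.

\begin{definition}\label{D_complete}
A domain $\Omega\subseteq\C^n$ is \emph{$A^p$-complete} if there is no
strictly larger domain $\Omega'\subseteq\C^n$ such that
$V(\Omega'\setminus\Omega)=0$ and every $f\in A^p(\Omega)$ extends
holomorphically to $\Omega'$.
\end{definition}

A domain which equals the interior of its closure is $A^p$-complete.
So is a domain with exhaustive $p$-Bergman kernel, since then the norm
of evaluation at $z$ tends to infinity as $z$ approaches the boundary.

\begin{lemma}\label{L_complete}
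Let $\Omega_1,\Omega_2\subseteq\C^n$ be domains, suppose that
$\Omega_1$ is $A^p$-complete, and let
$T\colon A^p(\Omega_1)\to A^p(\Omega_2)$ be linear. Let
$N\subseteq\Omega_2$ be open, and let $\ph\colon N\to\C^n$ and
$w\colon N\to\C$ be holomorphic. Suppose that $\ph^{-1}(\Omega_1)$ is
conull in $N$, and that $Tf=w\cdot(f\circ\ph)$ on this set for
all~$f$. If $b\in N$ satisfies $w(b)\neq0$ and $J\ph(b)\neq0$, then
$\ph(b)\in\Omega_1$.
\end{lemma}

\begin{proof}
Shrink $N$ to a ball about $b$ on which $w$ has no zeros and $\ph$ is
biholomorphic onto its image. Then $\ph(N)\setminus\Omega_1$ is null,
so $\Omega'=\Omega_1\cup\ph(N)$ is a domain in which $\Omega_1$ is
conull. For $f\in A^p(\Omega_1)$, the function $(Tf/w)\circ\ph^{-1}$
is holomorphic on $\ph(N)$ and agrees with $f$ on
$\ph(N)\cap\Omega_1$. Therefore $\Omega'=\Omega_1$.
\end{proof}

\section{Background and general facts}\label{S_facts}

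\subsection{Even exponents}
The two facts here are well known consequences of expanding the
$p$-th power of the norm.

\begin{lemma}\label{L_polar}
Let $(X,\mu)$ and $(Y,\nu)$ be measure spaces, let
$M\subseteq L^p(X,\mu)$ be a linear subspace, and let
$T\colon M\to L^p(Y,\nu)$ be an isometry.
\begin{enumerate}
\item\label{L_polar_1}
For $f_1,\ldots,f_m,g_1,\ldots,g_m\in M$ we have
\[
\int_Y Tf_1\cdots Tf_m\,\ov{Tg_1\cdots Tg_m}\,d\nu
=\int_X f_1\cdots f_m\,\ov{g_1\cdots g_m}\,d\mu.
\]
\item\label{L_polar_2}
If $f_1,f_2,g_1,g_2\in M$ and $f_1f_2=g_1g_2$, then
$Tf_1\,Tf_2=Tg_1\,Tg_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $h=\sum_j s_jf_j+\sum_j t_jg_j$. Then
$\|h\|_p^p=\int_X h^m\ov{h}^{\,m}\,d\mu$ is a polynomial in the
complex numbers $s_j$, $t_j$ and their conjugates. The coefficient of
$s_1\cdots s_m\ov{t_1\cdots t_m}$ is $(m!)^2$ times the right hand
side of~(\ref{L_polar_1}). Comparing with $\|Th\|_p^p$
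gives~(\ref{L_polar_1}).

For~(\ref{L_polar_2}), let $h\in M$. Expanding and
using~(\ref{L_polar_1}), we get
\[
\big\|(Th)^{m-2}(Tf_1\,Tf_2-Tg_1\,Tg_2)\big\|_2
=\big\|h^{m-2}(f_1f_2-g_1g_2)\big\|_2=0.
\]
Taking $h=f_1$ and $h=g_1$ gives the conclusion almost everywhere on
the set where $Tf_1\neq0$ or $Tg_1\neq0$. Off this set both sides are
zero.
\end{proof}

\subsection{Moments}
The next lemma is classical.

\begin{lemma}\label{L_moment}
Let $\sigma$ be a positive Borel measure on $\C^n$ such that
$\int e^{\ep|z|}\,d\sigma<\infty$ for some $\ep>0$.
\begin{enumerate}
\item\label{L_moment_1}
The polynomials in $z$ and $\ov z$ are dense in $L^2(\sigma)$.
\item\label{L_moment_2}
If $\sigma'$ is a positive Borel measure for which these polynomials
are integrable and have the same integrals as for $\sigma$, then
$\sigma'=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A complex measure on $\R^{2n}$ whose total variation has an
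exponential moment has a real analytic Fourier transform. So it is
zero if it annihilates the polynomials. For~(\ref{L_moment_1}), apply
this to $\ov G\sigma$, with $G\in L^2(\sigma)$ orthogonal to the
polynomials; the exponential moment comes from the Cauchy--Schwarz
inequality. For~(\ref{L_moment_2}), the function $\cosh(\ep|z|)$ is a
series in $|z|^2$ with positive coefficients, so it is
$\sigma'$-integrable. Now apply the same fact to $\sigma-\sigma'$.
\end{proof}

\subsection{Removable sets}
We use two standard extension theorems. Let $Z$ be a proper analytic
subset of a connected complex manifold. A holomorphic function on the
complement of $Z$ which is locally square integrable near $Z$ extends
holomorphically across $Z$ (see for example \cite{Bel}). In
particular,
\begin{equation}\label{Eq_remove}
A^p(\Omega\setminus Z)=A^p(\Omega)
\end{equation}
for a proper analytic subset $Z$ of a domain~$\Omega$. Also, a
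continuous real function which is plurisubharmonic off $Z$ is
plurisubharmonic.

\subsection{Planar domains}

\begin{notation}\label{N_R}
For a domain $\Omega\subseteq\C$, a point $a\in\Omega$, and a
holomorphic function $f$ on $\Omega$, set
$(R_af)(z)=(f(z)-f(a))/(z-a)$. Also set
\[
D(\Omega)=\{f\in A^p(\Omega)\colon zf\in A^p(\Omega)\}.
\]
\end{notation}

Since $p>2$, the function $1/(z-a)$ is $p$-integrable outside any disk
about~$a$. So $R_a$ maps $A^p(\Omega)$ into itself.

\begin{lemma}\label{L_plane}
Let $\Omega\subseteq\C$ be a domain with $A^p(\Omega)\neq\{0\}$.
\begin{enumerate}
\item\label{L_plane_1}
If $V(\C\setminus\Omega)>0$, then there is a nonconstant bounded
holomorphic function on $\Omega$.
\item\label{L_plane_2}
$A^p(\Omega)$ is infinite dimensional.
\item\label{L_plane_3}
For distinct $a,b\in\Omega$ there is $f\in A^p(\Omega)$ with $f(a)=0$
and $f(b)\neq0$.
\item\label{L_plane_4}
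For $a\in\Omega$ and $N\geq0$ there is $f$ with $f(a)\neq0$ and
$f,zf,\ldots,z^Nf\in A^p(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(\ref{L_plane_1}), choose a compact set
$K\subseteq\C\setminus\Omega$ of positive area, lying in a disk too
small to contain $\Omega$. Then $\Omega$ lies in the unbounded
component of $\C\setminus K$. The function
$z\mapsto\int_K(z-\zeta)^{-1}\,dV(\zeta)$ is bounded and holomorphic
there. It is asymptotic to $V(K)/z$ at infinity, so it is not constant
on any open subset of this component.

If $h$ is bounded, holomorphic, and nonconstant, and
$f\in A^p(\Omega)$ is nonzero, then $f,hf,h^2f,\ldots$ are linearly
independent. So for~(\ref{L_plane_2}) we may assume that $\Omega$ is
conull in~$\C$. If $A^p(\Omega)$ were finite dimensional, there would
be $f\neq0$ and $\lambda\in\C$ with $R_af=\lambda f$. Then
$f(z)=f(a)/(1-\lambda(z-a))$. This function is a nonzero constant or
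has a pole, so it is not in $L^p(\C)$, a contradiction.

Dividing a function in $A^p(\Omega)$ by $z-b$, for a zero
$b\in\Omega$ of the function, gives a function in $A^p(\Omega)$.
For~(\ref{L_plane_3}), use~(\ref{L_plane_2}) to choose $g\neq0$ with
$g(a)=0$, and divide out its zero at $b$, if any.
For~(\ref{L_plane_4}), choose $g\neq0$ whose order of vanishing $k$ at
$a$ is at least $N$, and take $f=g/(z-a)^k$.
\end{proof}

\section{Examples}\label{S_ex}

The first example shows that bounded functions can fail to see a
Bergman space, either in part or entirely. It is standard in the
theory of removable sets.

\begin{example}\label{E_cantor}
Choose $d$ with $(p-2)/(p-1)<d<1$. Let $K\subseteq[0,\frac12]$ be a
self-similar Cantor set of dimension~$d$. Its natural probability
measure $\mu$ satisfies $\mu(B(z,r))\leq Cr^d$ for all disks
$B(z,r)$. Therefore
\[
\int_\C\mu(B(z,r))^p\,dV(z)\leq(Cr^d)^{p-1}\pi r^2 .
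\]
Set $f(z)=\int(z-\zeta)^{-1}\,d\mu(\zeta)$. Then
$|f(z)|\leq1+\sum_{k\geq0}2^{k+1}\mu(B(z,2^{-k}))$, and the series
converges in $L^p(\C)$ because $d(p-1)+2>p$. Also $zf(z)\to1$ at
infinity. So $f$ is a nonzero element of $A^p(\C\setminus K)$, and by
Liouville's Theorem it does not extend across~$K$.

Since $K$ has zero length, Painlev\'e's Theorem says that it is
removable for bounded holomorphic functions. Thus every bounded
holomorphic function on $\C\setminus K$ is constant. For the bounded
domain $\D\setminus K$, the closure of the bounded functions in
$A^p(\D\setminus K)$ is contained in $A^p(\D)$, and so does not
contain~$f$.
\end{example}

Even for $A^p$-complete bounded domains, one cannot always take
$U_j=\Omega_j$ in Definition~\ref{D_geom}. The next example shows the
blow down phenomenon identified in~\cite{DNWZ}.

\begin{example}\label{E_hartogs}
Let $\Omega=\{(x,y)\in\C^2\colon|y|<|x|^m<1\}$. Both $\Omega$ and
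$\D^2$ are the interiors of their closures. The map
$\ph(x,y)=(x,x^my)$ is biholomorphic from
$(\D\setminus\{0\})\times\D$ to $\Omega$, and $J\ph=x^m$.
By~(\ref{Eq_remove}), the formula $(Tf)(x,y)=xf(x,x^my)$ defines a
surjective isometry $A^p(\Omega)\to A^p(\D^2)$. But $\Omega$ is not
simply connected.
\end{example}

Our last example gives the negative part of the answer to
question~(\ref{Q3}) of the introduction. The use of thin Reinhardt
domains to obtain finite dimensional Bergman spaces is due to
Wiegerinck \cite{Wie}.

\begin{example}\label{E_reinh}
There are domains $\Omega,\Omega'\subseteq\C^2$ such that:
\begin{enumerate}
\item\label{E_reinh_1}
$A^p(\Omega)$ and $A^p(\Omega')$ are both the span of $1,z_1,z_2$.
\item\label{E_reinh_2}
The identity map on this span is an isometry
$A^p(\Omega)\to A^p(\Omega')$ which is not geometric.
\item\label{E_reinh_3}
$\Omega$ and $\Omega'$ are not homeomorphic.
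\end{enumerate}

We start with the star shaped Reinhardt domain
\[
\Omega_0=\big\{z\in\C^2\colon
\big||z_1|-|z_2|\big|\,(|z_1|+|z_2|)^{p+4}<1\big\}.
\]
Integrate in the variables $r=|z_1|+|z_2|$ and $|z_1|-|z_2|$. One
finds that a monomial $z^\alpha$ is in $L^p(\Omega_0)$ if and only if
$\int_1^\infty r^{p|\alpha|+2}r^{-p-4}\,dr<\infty$, that is, if and
only if $|\alpha|\leq1$.

We now cut holes in $\Omega_0$. Set $s(z)=(|z_1|^2,|z_2|^2)$ and
$Q=(0,\frac14)^2$, so that $s^{-1}(Q)\subseteq\Omega_0$. Let $N$ be
the number of multi-indices $\alpha$ with $|\alpha|\leq m$. The
corresponding monomials are linearly independent on $Q$. So there are
distinct $x_0,x_1,\ldots,x_N\in Q$ such that the matrix
$(x_j^\alpha)_{1\leq j\leq N,\,|\alpha|\leq m}$ is invertible. Let
$B_j(\tau)$ be the closed disk with center $x_j$ and area $\tau$,
taken to be empty if $\tau=0$. For small
$t=(t_0,\ldots,t_N)\in[0,\infty)^{N+1}$ the disks $B_j(t_j)$ are
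disjoint and contained in $Q$. Set
\[
\Omega(t)=\Omega_0\setminus\bigcup_{j=0}^N s^{-1}(B_j(t_j))
\qquad\text{and}\qquad
\Lambda_\alpha(t)=\sum_{j=0}^N\int_{B_j(t_j)}x^\alpha\,dx .
\]
Then $\Omega(t)$ is a Reinhardt domain containing the origin. Each
$\Lambda_\alpha$ is a polynomial in $t$, and
$(\partial\Lambda_\alpha/\partial t_j)(0)=x_j^\alpha$. Fix
$t=(0,t_1,\ldots,t_N)$, with $t_1,\ldots,t_N$ positive and so small
that the derivative of $(\Lambda_\alpha)_{|\alpha|\leq m}$ in the last
$N$ variables is invertible at~$t$. By the Implicit Function Theorem,
there is $t'$ near $t$, with all coordinates positive, such that
$\Lambda_\alpha(t')=\Lambda_\alpha(t)$ whenever $|\alpha|\leq m$. Take
$\Omega=\Omega(t)$ and $\Omega'=\Omega(t')$.

Let $f$ be in the Bergman space of either domain. Averaging $f$
against characters of the torus shows that each term of its Taylor
series at $0$ is in $L^p$ of that domain. This
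gives~(\ref{E_reinh_1}).

If $f$ is affine, write $f^m=\sum_{|\alpha|\leq m}c_\alpha z^\alpha$.
By orthogonality of monomials,
\[
\int_{\Omega(t)}|f|^p\,dV
=\sum_{|\alpha|\leq m}|c_\alpha|^2
\Big(\int_{\Omega_0}|z^\alpha|^2\,dV-\pi^2\Lambda_\alpha(t)\Big),
\]
and similarly for $t'$. So the identity is an isometry. If it were
geometric, applying~(\ref{Eq_geom}) to $1,z_1,z_2$ would give $w=1$
and $\ph(z)=z$. Then $\Omega$ and $\Omega'$ would differ by a null
set. But $s^{-1}(B_0(t_0'))\subseteq\Omega\setminus\Omega'$. This
is~(\ref{E_reinh_2}).

The complement of $\Omega_0$ in the sphere $\C^2\cup\{\infty\}$ is
connected, and so is each hole. By Alexander duality, $H_3(\Omega)$
has rank $N$ and $H_3(\Omega')$ has rank $N+1$. This
is~(\ref{E_reinh_3}).

By Fubini's Theorem, the identity is also a surjective isometry from
$A^p(\Omega\times\D)$ to $A^p(\Omega'\times\D)$. So the failure is not
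confined to finite dimensional Bergman spaces.
\end{example}

\section{Isometries on subspaces of $L^p$}\label{S_ext}

The following theorem replaces the equimeasurability theorem. Note
that the functions $eu^\alpha$ are not assumed to span a dense
subspace of~$M$.

\begin{theorem}\label{T_ext}
Let $(X,\mu)$ and $(Y,\nu)$ be measure spaces, let
$M\subseteq L^p(X,\mu)$ be a linear subspace, and let
$T\colon M\to L^p(Y,\nu)$ be an isometry. Let $e\in M$ be nonzero
almost everywhere, and let $u=(u_1,\ldots,u_n)\colon X\to\C^n$ be
measurable. Suppose that $eu^\alpha\in M$ for every multi-index
$\alpha$, and that $\int_X\exp(\ep|u|)\,|e|^p\,d\mu<\infty$ for some
$\ep>0$. Set $Y_0=\{Te\neq0\}$, and define $\theta\colon Y_0\to\C^n$
by $\theta_j=T(eu_j)/Te$. Then:
\begin{enumerate}
\item\label{T_ext_1}
$\theta_*(|Te|^p\nu)=u_*(|e|^p\mu)$.
\item\label{T_ext_2}
If $F\colon\C^n\to\C$ is a Borel function and $f=e\cdot(F\circ u)$ is
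in $M$, then $Tf=Te\cdot(F\circ\theta)$ almost everywhere on $Y_0$,
and $Tf=0$ almost everywhere off~$Y_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\sigma=u_*(|e|^p\mu)$, and let $\tau$ be the measure $|Te|^p\nu$
on $Y_0$. Both are finite. Since
$e\cdot(eu^\alpha u_j)=(eu^\alpha)(eu_j)$,
Lemma \ref{L_polar}~(\ref{L_polar_2}) and induction give
\[
T(eu^\alpha)=Te\cdot\theta^\alpha\quad\text{on $Y_0$}
\]
for all $\alpha$. In particular $\theta^\alpha\in L^p(\tau)$ for all
$\alpha$, so $\theta_*\tau$ has moments of all orders.

Let $f$ and $F$ be as in~(\ref{T_ext_2}), and set $H=Tf/Te$ on $Y_0$.
Then $F\in L^p(\sigma)\subseteq L^2(\sigma)$ and
$H\in L^p(\tau)\subseteq L^2(\tau)$. Because $m\geq2$, we can apply
Lemma \ref{L_polar}~(\ref{L_polar_1}) to the two $m$-tuples
$(f,eu^\alpha,e,\ldots,e)$ and $(eu^\beta,e,\ldots,e)$. The integrand
on $Y$ has a factor $\ov{Te}$, so vanishes off $Y_0$. We get
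\begin{equation}\label{Eq_mixed}
\int_{Y_0}H\,\theta^\alpha\,\ov{\theta^\beta}\,d\tau
=\int_{\C^n}F(z)\,z^\alpha\,\ov{z^\beta}\,d\sigma(z).
\end{equation}
The same lemma, with both tuples equal to $(f,e,\ldots,e)$, gives
\begin{equation}\label{Eq_two}
\|H\|_{L^2(\tau)}=\|F\|_{L^2(\sigma)}.
\end{equation}

For $f=e$, equation~(\ref{Eq_mixed}) says that $\theta_*\tau$ and
$\sigma$ have the same moments. So~(\ref{T_ext_1}) follows from
Lemma \ref{L_moment}~(\ref{L_moment_2}).

It follows that $G\mapsto G\circ\theta$ is an isometry from
$L^2(\sigma)$ into $L^2(\tau)$. Let $P$ be the orthogonal projection
onto its range. By~(\ref{Eq_mixed}) and
Lemma \ref{L_moment}~(\ref{L_moment_1}), we have $PH=F\circ\theta$.
By~(\ref{Eq_two}), we have $\|PH\|_2=\|H\|_2$. Therefore
$H=PH=F\circ\theta$. Finally,
\[
\int_{Y_0}|Tf|^p\,d\nu=\int_{\C^n}|F|^p\,d\sigma=\|f\|_p^p
=\int_Y|Tf|^p\,d\nu,
\]
so $Tf$ vanishes almost everywhere off $Y_0$.
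\end{proof}

\section{Bounded domains and light weights}\label{S_bdd}

\subsection{The structure of isometries}
We begin with isometries which need not be surjective. Here nothing is
assumed about the second domain.

\begin{proposition}\label{P_into}
Let $(\Omega_1,\rho_1)$ and $(\Omega_2,\rho_2)$ be weighted domains,
of possibly different dimensions, and suppose that the first is light.
Let $T\colon A^p(\Omega_1,\rho_1)\to A^p(\Omega_2,\rho_2)$ be an
isometry. Set $w=T1$, define $\ph$ on $\{w\neq0\}$ by
$\ph_j=Tz_j/w$, and set
\[
U=\{b\in\Omega_2\colon w(b)\neq0\text{ and }\ph(b)\in\Omega_1\}.
\]
Then $U$ is open and conull in $\Omega_2$, we have
$\ph_*(|w|^p\rho_2V)=\rho_1V$, and $Tf=w\cdot(f\circ\ph)$ everywhere
on $U$ for all $f\in A^p(\Omega_1,\rho_1)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{T_ext} with $e=1$ and $u(z)=z$.
Part~(\ref{T_ext_1}) is the equality of measures. The zero set of $w$
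is null, since $w$ is holomorphic and not identically zero, and
$\rho_1V$ is carried by $\Omega_1$. So $U$ is conull, and it is
clearly open. Part~(\ref{T_ext_2}) gives the formula for $Tf$ almost
everywhere on $U$, and both sides are continuous there.
\end{proof}

\begin{theorem}\label{T_main}
Let $p\in\{4,6,8,\ldots\}$. Every surjective isometry between the
Bergman spaces of two light weighted domains is geometric. In
particular, if $\Omega_1$ and $\Omega_2$ are any bounded domains, then
every surjective isometry $A^p(\Omega_1)\to A^p(\Omega_2)$ is
geometric.
\end{theorem}

\begin{proof}
Call the isometry $T$. Let $(w,\ph,U_2)$ and $(v,\psi,U_1)$ be
obtained by applying Proposition~\ref{P_into} to $T$ and to $T^{-1}$.
Let $b\in U_2$ and set $a=\ph(b)\in\Omega_1$. Then
\[
g(b)=w(b)\,(T^{-1}g)(a)
\]
for all $g\in A^p(\Omega_2,\rho_2)$. Taking $g=1$ gives $w(b)v(a)=1$,
so $v(a)\neq0$. Taking $g=z_j$ then gives $b_j=\psi_j(a)$. Thus
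$a\in U_1$ and $\psi(a)=b$. By symmetry, $\ph\colon U_2\to U_1$ is
biholomorphic with inverse~$\psi$.

For a Borel set $B\subseteq U_2$, the equality of measures in
Proposition~\ref{P_into} and the change of variables formula give
\[
\int_B|w|^p\rho_2\,dV=\int_{\ph(B)}\rho_1\,dV
=\int_B|J\ph|^2(\rho_1\circ\ph)\,dV.
\]
The integrands are continuous, so~(\ref{Eq_geom}) holds.
\end{proof}

As an example with an unbounded domain, we describe the isometries of
the Fock space.

\begin{corollary}\label{C_fock}
Let $\rho(z)=\exp(-|z|^2)$ on $\C^n$. The surjective isometries of
$A^p(\C^n,\rho)$ are exactly the maps
\[
(Tf)(z)=c\exp\big(-\tfrac1p(2\langle Az,b\rangle+|b|^2)\big)f(Az+b),
\]
with $A$ unitary, $b\in\C^n$, and $|c|=1$.
\end{corollary}

\begin{proof}
These maps are surjective isometries by a change of variables.
Conversely, let $T$ be a surjective isometry, and use the notation of
the last proof. The set $U_2=\{w\neq0\}$ is connected.
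By~(\ref{Eq_geom}), the function
$|z|^2-|\ph(z)|^2=p\log|w|-2\log|J\ph|$ is pluriharmonic there. So the
matrix $\ph'(z)$ is unitary. A holomorphic map into a Euclidean sphere
is locally constant, so $\ph(z)=Az+b$ with $A$ unitary.
Now~(\ref{Eq_geom}) determines $|w|$, and hence determines $w$ up to a
constant of modulus one.
\end{proof}

\subsection{Recovering the domain}
For $A^p$-complete domains the exceptional sets are analytic, and we
get a complete description of the surjective isometries.

\begin{theorem}\label{T_complete}
Let $\Omega_1$ and $\Omega_2$ be bounded $A^p$-complete domains. The
surjective isometries $A^p(\Omega_1)\to A^p(\Omega_2)$ are exactly the
maps $f\mapsto w\cdot(f\circ\ph)$, where
$\ph\colon\Omega_2\setminus Z_2\to\Omega_1\setminus Z_1$ is
biholomorphic, $Z_1$ and $Z_2$ are proper analytic subsets (possibly
empty), and $w$ is a holomorphic function such that $w^m=cJ\ph$ for
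some constant $c$ with $|c|=1$.
\end{theorem}

\begin{proof}
Such a map is a surjective isometry by~(\ref{Eq_remove}) and a change
of variables.

Conversely, let $T$ be a surjective isometry, and use the notation of
the proof of Theorem~\ref{T_main}. Set $Z_2=\{w=0\}$ and
$Z_1=\{v=0\}$. Since $U_2$ is dense, $\ph$ takes its values in
$\ov{\Omega_1}$. So it is bounded, and extends to a holomorphic map
$\ph\colon\Omega_2\to\ov{\Omega_1}$. The equation $|w^m|=|J\ph|$ holds
on $U_2$, hence on the connected set $\Omega_2$. So $w^m=cJ\ph$ with
$|c|=1$. In particular, $J\ph$ does not vanish off $Z_2$.
Lemma~\ref{L_complete} now shows that $U_2=\Omega_2\setminus Z_2$. By
symmetry, $U_1=\Omega_1\setminus Z_1$.
\end{proof}

To rule out Example~\ref{E_hartogs}, we use a version of the boundary
blow down condition of \cite{DNWZ}.

\begin{definition}\label{D_blow}
A bounded domain $\Omega\subseteq\C^n$ \emph{has a boundary blow down}
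if there are a connected complex manifold $N$, a nonempty analytic
hypersurface $Z\subseteq N$, and a holomorphic map
$\pi\colon N\to\C^n$ which is biholomorphic from $N\setminus Z$ to
$\Omega$ and maps $Z$ into $\partial\Omega$.

A bounded domain $\Omega$ is \emph{hyperconvex} if there is a
continuous function on $\ov\Omega$ which is zero on $\partial\Omega$
and is negative and plurisubharmonic on~$\Omega$.
\end{definition}

\begin{corollary}\label{C_bihol}
Let $\Omega_1$ and $\Omega_2$ be bounded domains, each of which
satisfies one of the following conditions:
\begin{enumerate}
\item\label{C_bihol_1}
It is $A^p$-complete and has no boundary blow down.
\item\label{C_bihol_2}
It is $A^p$-complete and hyperconvex.
\item\label{C_bihol_3}
It is pseudoconvex and has Lipschitz boundary.
\end{enumerate}
Then one can take $Z_1=Z_2=\varnothing$ in
Theorem~{\rm\ref{T_complete}}. Thus $A^p(\Omega_1)$ and
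$A^p(\Omega_2)$ are isometric if and only if there is a biholomorphic
map $\Omega_2\to\Omega_1$ whose Jacobian determinant has a holomorphic
$m$-th root.
\end{corollary}

Condition~(\ref{C_bihol_2}) includes the hyperconvex domains with
exhaustive $p$-Bergman kernel considered in \cite{DWZZ}.

\begin{proof}[Proof of Corollary~{\rm\ref{C_bihol}}]
A bounded pseudoconvex domain with Lipschitz boundary is hyperconvex,
by a theorem of Demailly \cite{Dem}, and it is the interior of its
closure. So (\ref{C_bihol_3}) implies~(\ref{C_bihol_2}). Suppose that
$h$ is a function as in the definition of hyperconvexity, and that
$(N,Z,\pi)$ is a boundary blow down. Then $h\circ\pi$ is continuous on
$N$ and plurisubharmonic off $Z$, hence plurisubharmonic. It is zero
on $Z$ and negative elsewhere, contradicting the maximum principle. So
(\ref{C_bihol_2}) implies~(\ref{C_bihol_1}).

Assume that both domains satisfy~(\ref{C_bihol_1}), and continue with
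the notation of the proof of Theorem~\ref{T_complete}. We claim that
$\ph(Z_2)\subseteq\partial\Omega_1$. The identity
$1=w\cdot(v\circ\ph)$ holds on $U_2$, so by continuity it holds on the
open set $\ph^{-1}(\Omega_1)$. Thus this set does not meet $Z_2$,
which proves the claim.

It follows that the graph of $\ph|_{U_2}$ is closed in
$\Omega_2\times\Omega_1$. So gluing $\Omega_2$ to $\Omega_1$ by means
of $\ph|_{U_2}$ gives a connected Hausdorff complex manifold $N$, with
$N\setminus Z_2=\Omega_1$. Define $\pi$ to be the inclusion on
$\Omega_1$ and to be $\ph$ on $\Omega_2$. If $Z_2$ were nonempty,
$(N,Z_2,\pi)$ would be a boundary blow down for $\Omega_1$. So $Z_2$
is empty, and by symmetry so is~$Z_1$.
\end{proof}

\section{Arbitrary planar domains}\label{S_plane}

\begin{theorem}\label{T_plane}
Let $p\in\{4,6,8,\ldots\}$, and let $\Omega_1,\Omega_2\subseteq\C$ be
domains with nonzero Bergman spaces. Then every surjective isometry
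$T\colon A^p(\Omega_1)\to A^p(\Omega_2)$ is geometric.
\end{theorem}

We keep these hypotheses for the next three results. The first step is
to find the change of variables, without using the constant function
or the coordinate, which need not be in the Bergman space.

\begin{lemma}\label{L_symbol}
There are meromorphic functions $\ph$ and $w$ on $\Omega_2$, with
$\ph$ nonconstant, such that, with $U=\ph^{-1}(\Omega_1)$:
\begin{enumerate}
\item\label{L_symbol_1}
$T(zf)=\ph\cdot Tf$ for all $f\in D(\Omega_1)$.
\item\label{L_symbol_2}
$w$ has no zeros or poles in $U$, and $Tf=w\cdot(f\circ\ph)$ on $U$
for all $f\in A^p(\Omega_1)$.
\item\label{L_symbol_3}
If $U$ is dense in $\Omega_2$, then $\ph$ is injective on $\Omega_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L_plane}~(\ref{L_plane_4}) there is a nonzero
$g\in D(\Omega_1)$. Set $\ph=T(zg)/Tg$. It is not constant, since $T$
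is injective. Since $(zf)g=f(zg)$,
Lemma \ref{L_polar}~(\ref{L_polar_2}) gives~(\ref{L_symbol_1}).

Let $b\in U$ and set $y=\ph(b)$. If $f\in A^p(\Omega_1)$ and $f(y)=0$,
then $f=(z-y)R_yf$ and $R_yf\in D(\Omega_1)$. So
$Tf=(\ph-y)T(R_yf)$ vanishes at~$b$. Hence there is $c(b)\in\C$ such
that $(Tf)(b)=c(b)f(y)$ for all~$f$. Since $T$ is surjective,
Lemma \ref{L_plane}~(\ref{L_plane_4}) implies that $c(b)\neq0$. Now
fix $a\in\Omega_1$ and $f_0\in A^p(\Omega_1)$ with $f_0(a)=1$, and
define
\[
w=Tf_0-(\ph-a)\,T(R_af_0).
\]
Since $f_0-(z-a)R_af_0=1$, we have $w(b)=c(b)$ for all $b\in U$. This
proves~(\ref{L_symbol_2}).

By~(\ref{L_symbol_2}), surjectivity of $T$, and
Lemma \ref{L_plane}~(\ref{L_plane_3}), the map $\ph$ is injective
on~$U$. Suppose that $U$ is dense and that $\ph(b)=\ph(b')$ for
distinct $b,b'\in\Omega_2$. Choose disjoint open neighborhoods $N$ and
$N'$ of these points. Since $\ph$ is open, $N\cap\ph^{-1}(\ph(N'))$ is
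a nonempty open set, so contains a point $x\in U$. There is $x'\in N'$
with $\ph(x')=\ph(x)$. Then $x'\in U$, a contradiction.
\end{proof}

\begin{proposition}\label{P_bddfn}
If there is a nonconstant bounded holomorphic function on $\Omega_1$,
then $T$ is geometric.
\end{proposition}

\begin{proof}
Let $h$ be such a function, fix $a\in\Omega_1$, and set $u_1=h-h(a)$
and $u_2=R_ah$. These are bounded holomorphic functions. Define
$G(\zeta)=a+\zeta_1/\zeta_2$ for $\zeta\in\C^2$ with $\zeta_2\neq0$,
and $G(\zeta)=a$ otherwise. Then $G(u(z))=z$ off a discrete set.
Apply Theorem~\ref{T_ext} with this $u$ and any nonzero
$e\in A^p(\Omega_1)$, and set $\Phi=G\circ\theta$. For
$f\in A^p(\Omega_1)$ we can take $F=(f/e)\circ G$, extended by zero
where it is undefined. We obtain
\[
\Phi_*(|Te|^pV)=|e|^pV
\qquad\text{and}\qquad
Tf=Te\cdot\big((f/e)\circ\Phi\big)\quad\text{almost everywhere}.
\]
Applying the second formula to $f$ and $zf$, for a nonzero
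$f\in D(\Omega_1)$, shows that $\Phi$ agrees almost everywhere with
the function $\ph$ of Lemma~\ref{L_symbol}.

The first formula now implies that $U$ is conull in $\Omega_2$ and
that $\ph(U)$ is conull in $\Omega_1$. By
Lemma \ref{L_symbol}~(\ref{L_symbol_3}), $\ph$ is injective. Changing
variables in the first formula gives $|Te|^p=|e\circ\ph|^p|\ph'|^2$
on~$U$. Therefore $|w|^p=|\ph'|^2$ on~$U$.
\end{proof}

The remaining case does occur, by Example~\ref{E_cantor}.

\begin{proposition}\label{P_nobdd}
Suppose that all bounded holomorphic functions on $\Omega_1$ and on
$\Omega_2$ are constant. Then $T$ is geometric. Moreover, $\ph$ is a
M\"obius transformation, and it is affine if $p\geq6$.
\end{proposition}

\begin{proof}
By Lemma \ref{L_plane}~(\ref{L_plane_1}), both domains are conull
in~$\C$. Since $\ph$ is nonconstant, $U$ is conull too. So $\ph$ is
injective on $\Omega_2$. Fix $b\in U$ and set $a=\ph(b)$. By
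injectivity, $\ph$ stays away from $a$ outside any neighborhood
of~$b$. Therefore
\[
\frac1{\ph(z)-a}-\frac1{\ph'(b)(z-b)}
\]
is bounded and holomorphic on $\Omega_2$, hence constant. So $\ph$ is
a M\"obius transformation. In particular, $\ph(U)$ is conull, and
there is $\kappa>0$ such that
\begin{equation}\label{Eq_deriv}
|\ph'(z)|\geq\kappa(1+|z|)^{-2}\quad\text{for all $z\in\C$}.
\end{equation}

We claim that $w$ is rational. Let $f\in A^p(\Omega_1)$. The function
$g=Tf/w$ is meromorphic on $\Omega_2$ and equals $f\circ\ph$ on $U$.
So $\int|g|^p|\ph'|^2\,dV=\|f\|_p^p$. By~(\ref{Eq_deriv}), $g$ is
locally in $L^p$, and thus has no poles. Since $p\geq4$, it also
follows from~(\ref{Eq_deriv}) that $|z-b|^{-p}$ is at most a constant
multiple of $|\ph'(z)|^2$ outside a disk about~$b$. Thus
$R_bg\in A^p(\Omega_2)$. So we can define a linear map $W$ from
$A^p(\Omega_1)$ to itself by $Wf=T^{-1}R_bg$. Set $q(z)=(z-b)w(z)$.
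Evaluating the equation $TWf=R_bg$ at $x\in U$ gives
\begin{equation}\label{Eq_W}
f(\ph(x))-f(a)=q(x)\,(Wf)(\ph(x)).
\end{equation}
Point evaluations are continuous, so (\ref{Eq_W}) and the Closed Graph
Theorem show that $W$ is bounded. Write $\delta_y$ for evaluation at
$y$, as a functional on $A^p(\Omega_1)$. Then~(\ref{Eq_W}) implies
\[
\|\delta_{\ph(x)}-\delta_a\|
\leq|q(x)|\,\|W\|\,
\big(\|\delta_{\ph(x)}-\delta_a\|+\|\delta_a\|\big).
\]

Suppose that $x_1,x_2,\ldots\in U$ and $q(x_k)\to0$. The last
inequality shows that $\delta_{\ph(x_k)}\to\delta_a$ in norm. Use
Lemma \ref{L_plane}~(\ref{L_plane_4}) to choose $f\in D(\Omega_1)$
with $f(a)\neq0$. Evaluating on $zf$ and on $f$, and dividing, we get
$\ph(x_k)\to a$. So $x_k\to b$. We have shown that $|q|$ is bounded
below on $U$ outside any neighborhood of $b$. By density, the same
holds on $\Omega_2$. Therefore
\[
\frac1{q(z)}-\frac1{w(b)(z-b)}
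\]
is bounded and holomorphic on $\Omega_2$, hence constant. Thus $1/w$
is a polynomial of degree at most one, and the claim follows.

It remains to compare $w^m$ with $\ph'$. Set
$k=(w^m/\ph')\circ\ph^{-1}$, which is a rational function. Fix a
nonzero $e\in A^p(\Omega_1)$. For $f\in A^p(\Omega_1)$,
Lemma \ref{L_polar}~(\ref{L_polar_1}) and a change of variables give
\begin{equation}\label{Eq_k}
\int|fe^{m-1}|^2\,dV=\int|Tf\,(Te)^{m-1}|^2\,dV
=\int|k|^2\,|fe^{m-1}|^2\,dV.
\end{equation}
Write $k=k_1/k_2$ with $k_1$ and $k_2$ polynomials. By
Lemma \ref{L_plane}~(\ref{L_plane_4}), there is $f_1\neq0$ such that
$k_1f_1$ and $k_2f_1$ are in $A^p(\Omega_1)$. Set $f=k_2f_1$. Then
(\ref{Eq_k}) applies to both $f$ and $kf$, and we obtain
\[
\int(|k|^2-1)^2\,|fe^{m-1}|^2\,dV=0.
\]
So $k$ is a constant of modulus one, and $T$ is geometric.

Finally, if $\ph$ is not affine then $\ph'$ has a double pole in $\C$.
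Since $w$ is rational and $w^m=k\ph'$, this forces $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T_plane}}]
If one of the domains has a nonconstant bounded holomorphic function,
apply Proposition~\ref{P_bddfn} to $T$ or to $T^{-1}$. Otherwise apply
Proposition~\ref{P_nobdd}.
\end{proof}

There are no blow downs in one variable, so for $A^p$-complete planar
domains the only possible exceptional point comes from infinity.

\begin{notation}\label{N_plus}
For a domain $\Omega\subseteq\C$, set $\Omega^+=\Omega\cup\{\infty\}$
if $p=4$ and $\C\setminus\Omega$ is bounded. In all other cases set
$\Omega^+=\Omega$.
\end{notation}

\begin{corollary}\label{C_plane}
Let $\Omega_1,\Omega_2\subseteq\C$ be $A^p$-complete domains with
nonzero Bergman spaces. The surjective isometries
$A^p(\Omega_1)\to A^p(\Omega_2)$ are exactly the maps
$f\mapsto w\cdot(f\circ\ph)$, where
$\ph\colon\Omega_2^+\to\Omega_1^+$ is a conformal bijection and $w$ is
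a meromorphic function on $\Omega_2$ such that $w^m=c\ph'$ for some
constant $c$ with $|c|=1$.
\end{corollary}

\begin{proof}
Such a map is a surjective isometry, since isolated points are
removable by~(\ref{Eq_remove}).

Conversely, let $T$ be a surjective isometry, and let $\ph$ and $w$ be
as in Lemma~\ref{L_symbol}. By Theorem~\ref{T_plane}, $T$ is
geometric. By parts (\ref{L_symbol_1}) and~(\ref{L_symbol_2}) of
Lemma~\ref{L_symbol}, the functions in Definition~\ref{D_geom} are
restrictions of $\ph$ and~$w$. So $U$ is conull, $\ph$ is injective,
and $w^m=c\ph'$ on $\Omega_2$, with $|c|=1$. By
Lemma~\ref{L_complete}, every finite value of $\ph$ is in $\Omega_1$.
If $\ph$ has a pole, then it is simple, so $m=2$, and $\Omega_1$
contains a punctured neighborhood of infinity. Thus
$\ph(\Omega_2)\subseteq\Omega_1^+$.

Suppose that $\infty\in\Omega_2^+$, so that $p=4$. Being injective,
$\ph$ extends meromorphically to $\infty$, and a punctured
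neighborhood of $\ph(\infty)$ lies in $\Omega_1$. If $\ph(\infty)$ is
finite, it is in $\Omega_1$ by~(\ref{Eq_remove}) and
$A^p$-completeness. Otherwise it is in $\Omega_1^+$ by definition. So
$\ph$ maps $\Omega_2^+$ into $\Omega_1^+$ in all cases. The same
argument for $T^{-1}$ gives a holomorphic map in the other direction.
The two maps are inverse to each other on nonempty open sets, and
hence everywhere.
\end{proof}

We close with two questions which our methods do not answer.
\begin{enumerate}
\item
The domains in Example~\ref{E_reinh} are not pseudoconvex. Is every
surjective isometry geometric if both domains are pseudoconvex,
possibly unbounded, and their Bergman spaces contain the affine
functions?
\item
Does Theorem~\ref{T_main} remain true if lightness is replaced by the
requirement that both Bergman spaces contain all polynomials? The
moment problem in Lemma~\ref{L_moment} can then be indeterminate.
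\end{enumerate}

\section{Index}\label{S_index}

The numbers refer to the definition or notation in which a term is
introduced.

$A^p$-complete: \ref{D_complete};
Bergman space: \ref{D_weighted};
boundary blow down: \ref{D_blow};
conull: \ref{N_basic};
$D(\Omega)$: \ref{N_R};
geometric isometry: \ref{D_geom};
hyperconvex: \ref{D_blow};
light: \ref{D_weighted};
$\Omega^+$: \ref{N_plus};
$R_a$: \ref{N_R};
weighted domain: \ref{D_weighted}.

\end{document}
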